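# The exact strength of the synthetic Kreisel–Lacombe–Shoenfield–Tseitin theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer proved that countably based sober spaces are Spreen spaces, and deduced a general Kreisel–Lacombe–Shoenfield–Tseitin (KLST) continuity theorem. He assumed Markov's principle, the Enumerability Axiom and a new Stable Subspace Axiom. We prove both results for a wider class of spaces, with no countable base, from strictly weaker axioms. Over Markov's principle and countable choice, our hypothesis is also necessary. We then show that the Stable Subspace Axiom cannot simply be deleted. We construct a subtopos of the effective topos that satisfies Church's thesis, Markov's principle and dependent choice, but refutes Ishihara's principle BD-N and the KLST theorem, even for maps $\mathbb R\to\mathbb R$.

## 1. Introduction

### Setting

We work in higher-order intuitionistic logic with countable choice (CC). Statements about all spaces are read schematically. The models in Sections 4 and 5 are built in a classical metatheory.

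We use the terminology of Bauer [1]. The set $\Sigma$ of *semidecidable* truth values consists of those of the form $\exists n.\,a_n=1$ with $a\in2^{\mathbb N}$. It is closed under finite meets and countable joins. A subset $O\subseteq X$ is *overt* if $(\exists x\in O.\,x\in S)\in\Sigma$ for all $S\in\Sigma^X$. Countable subsets are overt, and so is the intersection of an overt set with a semidecidable one. A subset is *stable* if it equals its double complement.

A *space* is a set $X$ with a family of *open* sets in $\Sigma^X$, closed under finite intersections and countable unions. A space is:

- *countably based* if there are opens $B_k$, $k\in\mathbb N$, such that every open is a countable union of them;
- *first-countable* if each point has a countable base of open neighbourhoods;
- *sober* if each map from the opens to $\Sigma$ preserving finite meets and countable joins is $V\mapsto(x\in V)$ for a unique $x$;
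- *regular* if, for $x\in V$ with $V$ open, there are disjoint opens $S,T$ with $x\in S\subseteq V$ and $T\cup V=X$;
- a *Spreen space* if, whenever $x\in S\in\Sigma^X$ and $O$ is overt and disjoint from $S$, some open neighbourhood of $x$ is disjoint from $O$.

A subset is *dense* if it meets every inhabited open. A map $f$ is *pointwise continuous* if for each $x$ and each open $V\ni f(x)$ there is an open $U\ni x$ with $f[U]\subseteq V$.

DC denotes dependent choice. The other principles we need are these.

- **MP** (Markov's principle): $\neg\neg p\Rightarrow p$ for $p\in\Sigma$.
- **LPO**: $p\vee\neg p$ for $p\in\Sigma$.
- **EA** (Enumerability Axiom): there is a surjection $W:\mathbb N\to\Sigma^{\mathbb N}$.
- **CT** (Church's thesis): every map $\mathbb N\to\mathbb N$ is computable. It implies EA and $\neg$LPO.
- **SSA** (Stable Subspace Axiom): for stable $X\subseteq\mathbb N$, the restriction map $\Sigma^{\mathbb N}\to\Sigma^X$ is onto.
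- **BD-N**: every inhabited countable pseudobounded set $R\subseteq\mathbb N$ is bounded. Here *pseudobounded* means that every sequence $(\rho_k)$ in $R$ has $\rho_k<k$ for all large $k$.

### Previous results

Building on Spreen [15], Bauer [1] proved from DC + MP + EA + SSA that every countably based sober space is a Spreen space. He also proved, with no extra axioms, that maps from overt Spreen spaces to regular spaces are pointwise continuous.

More is known for metric spaces. Ishihara [8] showed that BD-N is exactly what is needed to pass from sequential to pointwise continuity on separable metric spaces. Ishihara and Schuster [10] showed that BD-N + $\neg$LPO is equivalent to a weak continuity principle. Diener and Hendtlass [5] extended KLST to "complete enough" metric spaces. Diener [4] announced an approach to topological spaces; I know only its abstract, which states no theorem.

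Church's thesis alone gives *sequential* continuity on complete metric spaces [9]. The usual proof of *pointwise* continuity uses MP and the extended Church's thesis. Beeson and Ščedrov [2] showed that MP cannot be omitted from it. Models refuting BD-N are known [12], but I know of none satisfying CT + MP + CC.

### Results

Let $\mathbb N_\infty$ be the set of nonincreasing binary sequences. Identify $n$ with $1^n0^\omega$ and write $\infty$ for $1^\omega$. For $t\in\mathbb N_\infty$ and $n\in\mathbb N$, the relations $t=n$, $t\le n$ and $n\le t$ are decidable. We write $t<\infty$ for $\exists n.\,t=n$. Its negation implies $t=\infty$.

**Definition.** A space $X$ *has switching* if each $x\in X$ has a sequence of open neighbourhoods $(U_n)$ with the following property. For every sequence $z_n\in U_n$ and every $t\in\mathbb N_\infty$, there is $w\in X$ such that
$$t=n\Rightarrow w=z_n\quad(n\in\mathbb N),\qquad t=\infty\Rightarrow w=x.$$

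This is a topological analogue of "complete enough" [5]. By Lemma 1 below, it covers first-countable sober spaces, complete metric spaces (separable or not), and their stable subspaces.

For $A\subseteq\mathbb N\times\mathbb N$, *row $n$* of $A$ is $\{s:(n,s)\in A\}$. A sequence $\alpha\in\mathbb N^{\mathbb N}$ *avoids* $A$ if $(n,\alpha(n))\notin A$ for all $n$. Our working hypothesis is the *empty row principle*.

> **ER.** Let $A\subseteq\mathbb N\times\mathbb N_{>0}$ be decidable. If every $\alpha\in\mathbb N^{\mathbb N}$ either avoids $A$ or does not avoid $A$, then some row of $A$ is empty.

**Theorem A.** *The following are equivalent.*

1. *Every map $\mathbb N^{\mathbb N}\to2$ is pointwise continuous.*
2. *ER.*
3. *If $X$ has switching and a dense overt subset, then every map from $X$ to a regular space is pointwise continuous.*

*Under MP, they are also equivalent to each of the following.*

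4. *Every space with switching is a Spreen space.*
5. *Every countably based sober space is a Spreen space.*
6. *Every map from an overt countably based sober space to a regular space is pointwise continuous.*
7. *BD-N and $\neg$LPO.*

Bauer's results are (5) and (6). Statements (4) and (3) extend them, and the implication (2)⇒(3) uses none of MP, EA, SSA or DC. For example, all seven statements hold in the function realizability topos. That topos satisfies DC, MP and (1) (see [14]), but not EA.

**Theorem B.** *There is a nondegenerate subtopos of the effective topos in which DC, MP and CT, and hence EA, hold, and all seven statements of Theorem A fail. In it BD-N is false, and it is false that all maps $\mathbb R\to\mathbb R$ are pointwise continuous.*

So Bauer's theorem is not provable from his other axioms. By Theorem A, the weakest possible replacement for SSA is BD-N. Theorem B also shows that the plain Church's thesis cannot replace the extended one in the classical KLST theorem.

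The last theorem shows that our hypothesis is strictly weaker than SSA, even in the presence of all the other axioms. Call the following statement *global separation*:

> In a countably based sober space, if $S$ is semidecidable, $O$ is overt and $S\cap O=\emptyset$, then some open $U\supseteq S$ is disjoint from $O$.

**Theorem C.**

(a) *MP + EA + SSA implies global separation, and hence (1)–(7).*

(b) *DC + MP + CT + ER does not prove global separation, and hence does not prove SSA.*

The new results are the topological statements in Theorem A with their converses, Theorem B, and Theorem C(b). The equivalence (1)⇔(7) is in essence known [8, 10], and we prove it for completeness. Theorem C(a) is a synthetic form of the classical separation argument of Moschovakis [13] and Spreen [15].

## 2. Spaces with switching

**Lemma 1.** *The following spaces have switching:*

(i) *first-countable sober spaces, and in particular countably based sober spaces;*

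(ii) *complete metric spaces, with any topology containing the open balls;*

(iii) *stable subspaces of spaces with switching.*

*Proof.* (i) A countably based space is first-countable, because the semidecidable set $\{k:x\in B_k\}$ is countable.

Let $(U_n)$ be a decreasing neighbourhood base at $x$. Let $z_n\in U_n$ and $t\in\mathbb N_\infty$. For open $V$ put
$$p(V)=(\exists n.\ t=n\wedge z_n\in V)\ \vee\ \bigl(x\in V\wedge\forall n\,(t=n\Rightarrow z_n\in V)\bigr).$$
If $t=n$, then $p(V)=(z_n\in V)$. If $t=\infty$, then $p(V)=(x\in V)$.

We check that $p(V)\in\Sigma$. Let $q$ be the statement $\forall n\,(t=n\Rightarrow z_n\in V)$. If $x\in V$, then $U_N\subseteq V$ for some $N$. Only the indices $n<N$ then matter in $q$, so $q\in\Sigma$. Write $x\in V$ as $\exists k.\,a_k=1$. Each statement $a_k=1\wedge q$ is semidecidable, by cases on $a_k$. Their join is the second disjunct of $p(V)$, and the first disjunct is clearly semidecidable.

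The map $p$ is monotone, $p(X)$ is true and $p(\emptyset)$ is false. Suppose $p(V)$ and $p(V')$. If either holds by its first disjunct, then $t=n$ for some $n$, and $z_n\in V\cap V'$. If both hold by their second disjuncts, then so does $p(V\cap V')$. Thus $p$ preserves finite meets.

Suppose $p(\bigcup_kV_k)$. If $t=n$ for some $n$, then $z_n$ lies in some $V_k$, and $p(V_k)$ holds. This handles the first disjunct. Under the second, choose $k,N$ with $x\in U_N\subseteq V_k$. Either $t=n$ for some $n<N$, which we have handled, or $N\le t$, in which case $p(V_k)$ holds. Thus $p$ preserves countable joins.

By sobriety, $p$ is given by a point $w$. The uniqueness clause of sobriety shows that $w$ is as required.

(ii) Take $U_n=B(x,2^{-n})$. Put $w_k=z_n$ if $t=n$ for some $n\le k$, and $w_k=x$ otherwise. This sequence is Cauchy, and its limit is the required $w$.

(iii) Let $X'\subseteq X$ be stable and contain $x$ and all $z_n$. Construct $w$ in $X$. If $w\notin X'$, then $t\ne n$ for all $n$. So $t=\infty$ and $w=x\in X'$, a contradiction. By stability, $w\in X'$. ∎

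**Lemma 2.** *Assume ER. Let $X$ have switching, let $x\in X$, and let $O\subseteq X$ be overt. Suppose that one of the following holds:*

(a) *every $w\in X$ satisfies $\neg(w=x)$ or $w\notin O$;*

(b) *MP holds, and some semidecidable $S\ni x$ is disjoint from $O$.*

*Then some open neighbourhood of $x$ is disjoint from $O$.*

*Proof.* Let $(U_n)$ witness switching at $x$. By overtness and CC, there is a decidable $A\subseteq\mathbb N\times\mathbb N_{>0}$ whose row $n$ is inhabited exactly when $O\cap U_n$ is. By CC, choose points $y(n,s)$ such that $y(n,s)\in O\cap U_n$ if $(n,s)\in A$, and $y(n,s)=x$ otherwise.

Fix $\alpha\in\mathbb N^{\mathbb N}$. Define $t\in\mathbb N_\infty$ so that $t=n$ exactly when $n$ is least with $(n,\alpha(n))\in A$. Apply switching to $t$ and $z_n=y(n,\alpha(n))$, and let $w$ be the resulting point. If $\alpha$ avoids $A$, then $t=\infty$ and $w=x$. If $t<\infty$, then $w\in O$. Hence $w\notin O$ implies that $\alpha$ avoids $A$.

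In case (a), it follows at once that $\alpha$ either avoids $A$ or does not.

In case (b), the statement "$w\in S$ or $t<\infty$" is semidecidable. Its negation gives $t=\infty$ and then $w=x\in S$, which is absurd. So the statement holds by MP. If $w\in S$, then $\alpha$ avoids $A$. If $t<\infty$, it does not.

In both cases ER gives an empty row $N$, and then $O\cap U_N=\emptyset$. ∎

## 3. Proof of Theorem A

Give $\mathbb N^{\mathbb N}$ and $\mathbb N_\infty$ their countable bases of cylinders. Both spaces are sober. Indeed, a homomorphism $p$ selects, for each $n$, exactly one $k$ with $p(\{\alpha:\alpha(n)=k\})$. The selected values form the required point. In the case of $\mathbb N_\infty$ they are nonincreasing because $p(\emptyset)$ is false. The discrete space $2$ is regular.

**(1)⇒(2).** Let $A$ be as in ER. Put $F(\alpha)=0$ if $\alpha$ avoids $A$, and $F(\alpha)=1$ otherwise. The zero sequence avoids $A$. By continuity there is $N$ such that every sequence vanishing below $N$ avoids $A$. Row $N$ is therefore empty.

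**(2)⇒(3).** Let $D\subseteq X$ be dense and overt, and let $f:X\to Y$ with $Y$ regular. We first show:

> $(*)$ If $V$ is open, $f(x)\in V$, and $O\subseteq X$ is overt and disjoint from $f^{-1}V$, then some open neighbourhood of $x$ is disjoint from $O$.

Regularity gives $T$ with $f(x)\notin T$ and $T\cup V=Y$. If $f(w)\in T$, then $\neg(w=x)$. If $f(w)\in V$, then $w\notin O$. So Lemma 2(a) proves $(*)$.

Now let $f(x)\in V$ with $V$ open. Choose disjoint opens $S,T$ with $f(x)\in S$ and $T\cup V=Y$. Apply $(*)$ to $S$ and the overt set $D\cap f^{-1}T$. This gives an open $U\ni x$ with $U\cap D\cap f^{-1}T=\emptyset$.

Let $x'\in U$ and suppose $f(x')\in T$. Apply $(*)$ at $x'$ to $T$ and the overt set $D\cap U$. This gives an open $U'\ni x'$ with $U'\cap U\cap D=\emptyset$, contradicting density. Since $T\cup V=Y$, we conclude that $f(x')\in V$.

**(3)⇒(1).** Baire space has switching by Lemma 1. Its finitely supported sequences form a countable dense subset.

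Assume MP for the rest of this section.

**(2)⇒(4)⇒(5).** These are Lemma 2(b) and Lemma 1(i).

**(5)⇒(6).** This is Bauer's argument. Given $f(x)\in V$, take $S,T$ from regularity. The set $f^{-1}T$ is overt and disjoint from the semidecidable set $f^{-1}S\ni x$. So some open $U\ni x$ is disjoint from $f^{-1}T$, and then $f[U]\subseteq V$.

The remaining implications use the principle called WSO in [1].

**Lemma 3.** *Assume MP and $\neg$LPO. Every semidecidable $S\subseteq\mathbb N_\infty$ containing $\infty$ contains some $n\in\mathbb N$.*

*Proof.* By MP, it suffices to refute $S\cap\mathbb N=\emptyset$. For each $t$, the semidecidable statement "$t\in S$ or $t<\infty$" cannot be false, so it holds. If $S\cap\mathbb N=\emptyset$, then $t\in S$ implies $t=\infty$. Then $t<\infty$ is decidable for every $t$, which is LPO. ∎

**(6)⇒(1).** Under LPO, the space $\mathbb N_\infty=\mathbb N\cup\{\infty\}$ is countable and hence overt. The indicator function of $\infty$ then contradicts (6). So $\neg$LPO holds.

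Let $\alpha\in S\subseteq\mathbb N^{\mathbb N}$ with $S$ semidecidable. For $t\in\mathbb N_\infty$, let $\alpha^t$ agree with $\alpha$ below $t$ and vanish elsewhere. Lemma 3, applied to $\{t:\alpha^t\in S\}$, shows that $S$ contains a finitely supported sequence. There are countably many such sequences, so $\mathbb N^{\mathbb N}$ is overt. Hence (6) applies to it.

**(2)⇒(7).** Under LPO, the set $A=\mathbb N\times\mathbb N_{>0}$ contradicts ER. So $\neg$LPO holds.

Let $R=\{r_0,r_1,\dots\}$ be pseudobounded, and put $A=\{(n,s+1):r_s\ge n\}$. For any $\alpha$, we have $r_{\max(\alpha(n)-1,0)}<n$ for all large $n$. So $(n,\alpha(n))\notin A$ for all large $n$, and a finite search decides whether $\alpha$ avoids $A$. By ER some row $N$ is empty, and $N$ bounds $R$.

**(7)⇒(2).** Let $A$ be as in ER. Put
$$R=\{0\}\cup\{n:\text{row }n\text{ of }A\text{ is inhabited}\}.$$
This set is inhabited and countable. By BD-N, it suffices to show that it is pseudobounded.

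Let $(\rho_k)$ be a sequence in $R$. Call $k$ *bad* if $\rho_k\ge\max(k,1)$. For each bad $k$, choose $s_k$ with $(\rho_k,s_k)\in A$.

For $t\in\mathbb N_\infty$, define $\alpha_t$ as follows. If there is a least bad $k\ge t$ and it satisfies $\rho_k=n$, put $\alpha_t(n)=s_k$. Otherwise put $\alpha_t(n)=0$. This case distinction is decidable, since only $k\le n$ need be inspected.

The sequence $\alpha_t$ avoids $A$ exactly when no $k\ge t$ is bad. The set of such $t$ is therefore decidable, and it contains $\infty$. By Lemma 3, it contains some $m\in\mathbb N$. Thus $\rho_k<k$ for all $k\ge\max(m,1)$. ∎

## 4. Proof of Theorem B

We adjoin two oracles to number realizability. The first decides avoidance of certain sets $A$. The second takes an infinite process that uses the oracles and returns an ordinary index for one of its runs. The second oracle makes CT and DC true. The main task is to show that the two together cannot find an empty row.

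Two ideas are borrowed. Placing a point beyond finitely many commitments is in the spirit of Friedberg's Banach–Mazur functional [6]. Restricting an oracle to a sparse set of queries is a technique used by Kihara and Ng [11].

We use standard facts about the effective topos $\mathrm{Eff}$ [7, 14] and about sheaves for a local operator [16, Ch. V–VI]. Write $a\cdot n=\varphi_a(n)$, and let $\mathrm{Tot}$ be the set of indices of total functions. Tuples and finite sequences are coded by numbers. An assertion $a\cdot n\in p$ includes the assertion that $a\cdot n$ is defined.

Let $\mathrm{ER}_1$ be ER restricted to sets $A$ with at most one element. Our model will refute $\mathrm{ER}_1$.

### 4.1 A family of local operators

A *trap* is an index $i$ of the characteristic function of a set $A_i\subseteq\mathbb N\times\mathbb N_{>0}$ with at most one element. For a trap $i$, put
$$Z_i=\{N:\text{row }N\text{ of }A_i\text{ is empty}\}.$$
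For $e\in\mathrm{Tot}$, put $h_i(e)=0$ if $\varphi_e$ avoids $A_i$, and $h_i(e)=1$ otherwise. Each single $h_i$ has a partial computable extension, because $A_i$ is finite.

A *tree* is a nonempty set $T\subseteq\mathbb N^{<\mathbb N}$ closed under prefixes. Put $T_\sigma=\{m:\sigma m\in T\}$.

For a set $I$ of traps, define sets $J_I(p)\subseteq\mathbb N$, simultaneously for all $p\subseteq\mathbb N$, as the least family closed under the following rules.

- **(R0)** If $a\in p$, then $\langle0,a\rangle\in J_I(p)$.
- **(R1)** If $i\in I$, $e\in\mathrm{Tot}$ and $k\cdot h_i(e)\in J_I(p)$, then $\langle1,i,e,k\rangle\in J_I(p)$.
- **(R2)** Let $T$ be a tree. Suppose that $r\cdot\sigma\in J_I(T_\sigma)$ for all $\sigma\in T$. Suppose also that $k\cdot z\in J_I(p)$ for all $z\in\mathrm{Tot}$ such that $\varphi_z$ is a path through $T$. Then $\langle2,r,k\rangle\in J_I(p)$.

The family $J_I$ occurs only positively in the premises. So the least family exists, and we may use induction on derivations.

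**Lemma 4.**

(a) *$J_I(p)$ is monotone in $I$ and in $p$.*

(b) *$J_I$ defines a local operator on $\mathrm{Eff}$.*

(c) *If $c\in J_{I_\lambda}(p_\lambda)$ for all $\lambda$ in a nonempty index set, then $c\in J_{\bigcap I_\lambda}(\bigcap p_\lambda)$.*

*Proof.* Part (a) is an immediate induction.

For (b), we need realizers, independent of $p$ and $q$, of
$$p\Rightarrow J_I(p)\qquad\text{and}\qquad(p\Rightarrow J_I(q))\Rightarrow(J_I(p)\Rightarrow J_I(q)).$$
The first is $a\mapsto\langle0,a\rangle$. For the second, the recursion theorem gives a partial computable $b$ with
$$\begin{aligned}
b(f,\langle0,a\rangle)&\simeq f\cdot a,\\
b(f,\langle1,i,e,k\rangle)&=\langle1,i,e,\Lambda v.\,b(f,k\cdot v)\rangle,\\
b(f,\langle2,r,k\rangle)&=\langle2,r,\Lambda z.\,b(f,k\cdot z)\rangle.
\end{aligned}$$
Here $\Lambda$ forms an index by the s-m-n theorem. If $f$ realizes $p\Rightarrow J_I(q)$, then induction on the derivation of $c\in J_I(p)$ gives $b(f,c)\in J_I(q)$.

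For (c), use induction on the derivation for one fixed $\lambda$. The first component of $c$ determines the last rule used, for every $\lambda$. Case (R0) is clear. In case (R1), the trap $i$ lies in every $I_\lambda$, and the induction hypothesis applies to $k\cdot h_i(e)$.

In case (R2), let $T^\lambda$ be witnessing trees and put $T=\bigcap_\lambda T^\lambda$. For $\sigma\in T$, we have $T_\sigma=\bigcap_\lambda T^\lambda_\sigma$. Every path through $T$ is a path through each $T^\lambda$. So the induction hypothesis gives both premises of (R2) for $T$. ∎

### 4.2 The diagonal argument

**Lemma 5.** *Let $F$ be a finite set of traps and let $m\in\mathbb N$. There are arbitrarily large traps $i$ for which $m\cdot i\in J_{F\cup\{i\}}(Z_i)$ fails.*

*Proof.* Let $i$ and $g$ be parameters, with $i$ larger than every member of $F$. Write $G(i',e)\simeq g\cdot\langle i',e\rangle$. From these we construct a decidable set $A$ and a partial computable function $G'$. We then choose $i$ and $g$ to be indices of them.

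*An evaluator.* By the recursion theorem, uniformly in $g$, there are a partial computable function $\mathrm{ev}$ and a total computable function $z$ with
$$\begin{aligned}
\mathrm{ev}\langle0,a\rangle&=a,\\
\mathrm{ev}\langle1,i',e,k\rangle&\simeq\mathrm{ev}(k\cdot G(i',e)),\\
\mathrm{ev}\langle2,r,k\rangle&\simeq\mathrm{ev}(k\cdot z(r)).
\end{aligned}$$
Here $z(r)$ is an index of the partial function $\xi_r$ given by
$$\xi_r(n)\simeq\mathrm{ev}\bigl(r\cdot(\xi_r{\restriction}n)\bigr),\qquad \xi_r{\restriction}n=\langle\xi_r(0),\dots,\xi_r(n-1)\rangle.$$

We define the *children* of a code as follows, omitting any value that is undefined.

- The child of $\langle1,i',e,k\rangle$ is $k\cdot G(i',e)$.
- The children of $\langle2,r,k\rangle$ are $k\cdot z(r)$ and all $r\cdot(\xi_r{\restriction}n)$ for $n\in\mathbb N$.
- Other codes have no children.

Call a code *reachable* if it is $m\cdot i$ or a descendant of $m\cdot i$. If $m\cdot i$ is undefined, no code is reachable. The set
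$$Q=\{e:\langle1,i,e,k\rangle\text{ is reachable for some }k\}$$
is computably enumerable, uniformly in $i$ and $g$. Let $Q_t$ be the finite part enumerated by step $t$. Call the computation of $\mathrm{ev}(m\cdot i)$ the *main computation*.

*The set $A$.* Run the main computation. If it halts at step $t_0$ with output $N$, compute $\varphi_e(N)$ for all $e\in Q_{t_0}$. If these computations all halt, let $s$ be the least number exceeding all their values and the total number of steps used so far. Put $A=\{(N,s)\}$. If this procedure never finishes, put $A=\emptyset$.

To decide whether $(n,s)\in A$, it suffices to run the procedure for $s$ steps. So $A$ is decidable, uniformly in $i$ and $g$.

*The function $G'$.* For $i'\in F$, let $G'(i',-)$ be a fixed partial computable extension of $h_{i'}$. To compute $G'(i,e)$, search for the least $t$ such that $e\in Q_t$ or the main computation has halted by step $t$.

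- If $e\in Q_t$, output $0$.
- Otherwise the main computation has produced some $N$. Compute $\varphi_e(N)$. Output $1$ if $(N,\varphi_e(N))\in A$, and $0$ if not.

Leave $G'$ undefined elsewhere.

By the double recursion theorem and padding, we can choose $g$ and an arbitrarily large $i$ such that $G=G'$ and $\varphi_i$ is the characteristic function of $A$. Then $i$ is a trap and $A_i=A$.

**Claim 1.** *If $e\in Q\cap\mathrm{Tot}$, then $G(i,e)=h_i(e)$.*

Since $e\in Q$, the search stops at some $t$. Suppose first that $e\in Q_t$, so the output is $0$. This is correct if $A=\emptyset$. If $A=\{(N,s)\}$, then $t\le t_0$, so $e\in Q_{t_0}$ and $s>\varphi_e(N)$. The output is again correct.

Suppose next that $e\notin Q_t$. Then the main computation has output $N$, and only row $N$ of $A$ can be inhabited. So the test of $(N,\varphi_e(N))$ gives the correct answer.

**Claim 2.** *Let $c\in J_{F\cup\{i\}}(p)$ be reachable. Then $\mathrm{ev}(c)\in p$. Moreover, every code $\langle1,i',e,k\rangle$ that is $c$ or a descendant of $c$ has $e\in\mathrm{Tot}$.*

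We use induction on the derivation. Case (R0) is clear.

In case (R1), we have $c=\langle1,i',e,k\rangle$ with $e\in\mathrm{Tot}$. Then $G(i',e)=h_{i'}(e)$, by construction if $i'\in F$ and by Claim 1 if $i'=i$. So the only child of $c$ is the code in the premise, and the induction hypothesis applies to it.

In case (R2), let $c=\langle2,r,k\rangle$, with witnessing tree $T$. Suppose that $\sigma=\xi_r{\restriction}n$ is defined and lies in $T$, as it does for $n=0$. Then $r\cdot\sigma$ is reachable and occurs in a premise. The induction hypothesis gives $\xi_r(n)\in T_\sigma$. By induction on $n$, therefore, $\xi_r$ is a total path through $T$.

Consequently $k\cdot z(r)$ occurs in a premise and is reachable, so $\mathrm{ev}(c)\in p$. The induction hypothesis has now been applied to every child of $c$, which gives the second assertion. This proves Claim 2.

Finally, suppose that $m\cdot i\in J_{F\cup\{i\}}(Z_i)$. By Claim 2, the main computation halts with some $N\in Z_i$, and $Q\subseteq\mathrm{Tot}$. The procedure defining $A$ therefore finishes and puts an element in row $N$. This contradicts $N\in Z_i$. ∎

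**Lemma 6.** *There is a set $I$ of traps such that no $m$ satisfies $m\cdot i\in J_I(Z_i)$ for all $i\in I$.*

*Proof.* We build increasing finite sets $I_m$ of traps and $E_m$ of excluded numbers, with $I_m\cap E_m=\emptyset$. Start with $I_0=E_0=\emptyset$.

At stage $m$, apply Lemma 5 to $I_m$ and $m$ to obtain a trap $i_m\notin I_m\cup E_m$. Put $I_{m+1}=I_m\cup\{i_m\}$. Let $\mathcal F_m$ be the family of all sets $I'\supseteq I_{m+1}$ of traps for which $m\cdot i_m\in J_{I'}(Z_{i_m})$.

If $\mathcal F_m$ is empty, put $E_{m+1}=E_m$. Otherwise $\bigcap\mathcal F_m\in\mathcal F_m$ by Lemma 4(c), while $I_{m+1}\notin\mathcal F_m$ by the choice of $i_m$. So we can form $E_{m+1}$ by adding to $E_m$ an element of $\bigcap\mathcal F_m\setminus I_{m+1}$.

The set $I=\bigcup_mI_m$ contains no excluded number. Hence $I\notin\mathcal F_m$ for every $m$, as required. ∎

### 4.3 The topos

Fix this $I$. Write $J=J_I$, let $j$ be the corresponding local operator, and let $\mathcal E$ be the topos of $j$-sheaves in $\mathrm{Eff}$.

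If some $c$ belonged to $J(\emptyset)$, the constant function with value $c$ would contradict Lemma 6, by Lemma 4(a). So $j\bot=\bot$, and $\mathcal E$ is nondegenerate.

**Lemma 7.** *For every object $X$, the following holds in $\mathrm{Eff}$ for all $R\subseteq X\times X$ and $x_0\in X$:*
$$(\forall x.\ j\exists y.\,R(x,y))\ \Rightarrow\ j\,\exists\xi\in X^{\mathbb N}.\ \bigl(\xi_0=x_0\wedge\forall n.\,R(\xi_n,\xi_{n+1})\bigr).$$

*Proof.* Let $\nabla:\mathrm{Set}\to\mathrm{Eff}$ be the usual embedding. Every object is a quotient of a subobject $D$ of some $\nabla S$. By pulling $R$ back, we may assume that $X=D$. Then $D$ and $R$ are given by sets of realizers $D(x),R(x,y)\subseteq\mathbb N$ for $x,y\in S$. Also $(\nabla S)^{\mathbb N}\cong\nabla(S^{\mathbb N})$.

Let $a\in D(x_0)$, and let $u$ realize the hypothesis. Thus for all $x\in S$ and $d\in D(x)$,
$$u\cdot d\in J(P_x),\qquad P_x=\bigcup_{y\in S}\{\langle d',v\rangle:d'\in D(y),\ v\in R(x,y)\}.$$

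We define a tree $T$ and points $x_\sigma$ for $\sigma\in T$ by recursion. At the root, take $x_0$. For $\sigma\in T$, put $T_\sigma=P_{x_\sigma}$. For each $m\in T_\sigma$, choose as $x_{\sigma m}$ a point $y$ witnessing $m\in P_{x_\sigma}$.

Let $d_\sigma$ be $a$ if $\sigma$ is empty, and otherwise the first component of the last entry of $\sigma$. Then $d_\sigma\in D(x_\sigma)$ for $\sigma\in T$. So $r=\Lambda\sigma.\,u\cdot d_\sigma$ satisfies the first premise of (R2).

If $\varphi_z$ is a path through $T$, put $\xi_n=x_{\varphi_z\restriction n}$. From $a$, $z$ and $n$ we can compute realizers of $D(\xi_n)$ and $R(\xi_n,\xi_{n+1})$. Hence from $a$ and $z$ we can compute a realizer $w(a,z)$ of the existential statement in the conclusion.

By (R2), the code $\langle2,r,\Lambda z.\langle0,w(a,z)\rangle\rangle$ realizes the conclusion. It is computed from $u$ and $a$ alone, independently of $R$. ∎

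We recall how the logic of $\mathcal E$ is computed. Subobjects of a sheaf are its $j$-closed subobjects in $\mathrm{Eff}$. Products, exponentials, $\wedge$, $\Rightarrow$ and $\forall$ are as in $\mathrm{Eff}$. So is $\bot$, since $j\bot=\bot$. Disjunctions and existential statements are prefixed by $j$.

The natural numbers object of $\mathcal E$ is the sheafification $\eta:\mathbb N\to\mathbb N_j$. The map $\eta$ commutes with primitive recursive functions, and it induces $X^{\mathbb N_j}\cong X^{\mathbb N}$ for every sheaf $X$. Moreover,
$$\forall x\in\mathbb N_j.\ j\exists n.\,\eta n=x,\qquad\qquad \eta m=\eta n\iff j(m=n)\iff m=n.$$
The last equivalence holds because equality on $\mathbb N$ is decidable and $j\bot=\bot$.

**DC holds in $\mathcal E$.** This is Lemma 7 for a sheaf $X$ and a closed relation $R$.

**A transfer principle.** Let $\alpha:\mathbb N\to\mathbb N_j$. Apply Lemma 7 to $\mathbb N\times\mathbb N$, starting at $(0,0)$, with the relation
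$$R((n,k),(n',k'))\iff n'=n+1\wedge\eta k'=\alpha(n).$$
It gives $j\exists\beta\in\mathbb N^{\mathbb N}.\ \alpha=\eta\circ\beta$.

Let $\mathcal L$ be the first-order language with variables for numbers and number sequences, symbols for primitive recursive functions, and equations between numbers as atomic formulas. For a formula $\psi$, let $\psi^j$ be the result of prefixing every disjunction and existential quantifier by $j$. Then
$$\mathcal E\models\psi\iff\mathrm{Eff}\models\psi^j\qquad\text{for all }\mathcal L\text{-sentences }\psi.$$

To see this, show by induction that the interpretation of $\psi$ in $\mathcal E$ at arguments $\eta n,\eta\circ\beta$ is $\psi^j(n,\beta)$. The atomic case follows from the properties of $\eta$ above, and the connectives are immediate. The quantifier steps hold because the images of $n\mapsto\eta n$ and $\beta\mapsto\eta\circ\beta$ are $j$-dense and the predicates involved are $j$-closed.

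**CT and MP hold in $\mathcal E$.** Both are $\mathcal L$-sentences true in $\mathrm{Eff}$. In Kleene normal form, CT reads $\forall\alpha\exists e\forall n\exists k\,(\dots)$ with an equational matrix. MP reads $\forall\alpha\,(\neg\forall n.\,\alpha(n)=0\Rightarrow\exists n.\,\alpha(n)\ne0)$. In each, $j$ is inserted only in positive positions, so the sentence implies its translation.

**$\mathrm{ER}_1$ is false in $\mathcal E$.** Coding $A$ by its characteristic function makes $\mathrm{ER}_1$ an $\mathcal L$-sentence. Suppose that its translation holds in $\mathrm{Eff}$. Regard $I$ as a stable subobject of $\mathbb N$, and apply the translation to $A_i$ for $i\in I$.

The assertions that $A_i\subseteq\mathbb N\times\mathbb N_{>0}$ and that $A_i$ has at most one element are true and contain no $\vee$ or $\exists$. So they are realized uniformly in $i$.

For the remaining hypothesis, let $e$ be an index of $\alpha$. Let $d$ be an index of a constant function, and put $k=\Lambda v.\langle0,\langle v,d\rangle\rangle$. By (R1), the code $\langle1,i,e,k\rangle$ realizes
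$$j\bigl(\alpha\text{ avoids }A_i\ \vee\ \neg(\alpha\text{ avoids }A_i)\bigr).$$

Hence $\mathrm{Eff}$ satisfies $\forall i\in I.\ j\exists N\,\forall s.\,(N,s)\notin A_i$. Take a realizer, and use Lemma 4(b) to project onto $N$ under $J$. This gives an $m$ with $m\cdot i\in J(Z_i)$ for all $i\in I$, contradicting Lemma 6.

The only subterminal objects of $\mathrm{Eff}$, and hence of $\mathcal E$, are $0$ and $1$. Therefore $\mathcal E\models\neg\mathrm{ER}_1$. By Theorem A, all of (1)–(7) fail in $\mathcal E$. Since CT implies $\neg$LPO, BD-N is false there.

### 4.4 Real functions

The following lemma, applied inside $\mathcal E$, completes the proof of Theorem B.

**Lemma 8.** *Assume CT and MP. If all maps $\mathbb R\to\mathbb R$ are pointwise continuous, then $\mathrm{ER}_1$ holds.*

*Proof.* By Specker's theorem [3, Ch. 3, §3], CT gives a strictly increasing sequence of rationals $q_s\in(0,1)$ that is eventually bounded away from each real number. Choose rationals $0<\varepsilon_s\le2^{-s}$ such that the intervals $[q_s-\varepsilon_s,q_s+\varepsilon_s]$ are pairwise disjoint subsets of $(0,1)$. Put
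$$b_s(y)=\max(0,\,1-|y-q_s|/\varepsilon_s).$$

For every real $y$, there is $k$ such that $b_s(y)=0$ for all $s\ne k$. Indeed, $b_s(y)=0$ for all large $s$. The finitely many remaining intervals are a positive distance apart, so a good rational approximation to $y$ excludes all but at most one of them.

Let $A$ be as in $\mathrm{ER}_1$. We claim that
$$f(x)=\max\bigl(\{0\}\cup\{b_s(2^nx):(n,s)\in A\}\bigr)$$
exists for every real $x$. By CC, choose $\alpha$ such that $b_s(2^nx)=0$ whenever $s\ne\alpha(n)$. If $\alpha$ avoids $A$, the maximum is $0$. If it does not, MP yields the unique element of $A$, and the maximum is that of two real numbers.

Since $f(0)=0$, continuity gives $N$ with $f<1$ on $[0,2^{-N}]$. If $(N,s)\in A$, then $f(2^{-N}q_s)=1$, which is impossible. So row $N$ is empty. ∎

## 5. Proof of Theorem C

### Part (a)

We use two results from [1, §§4.2–4.3].

- Under MP, if $X$ is sober with countable base $(B_k)$, then $\Phi(x)=\{k:x\in B_k\}$ defines an injection $X\to\Sigma^{\mathbb N}$ with stable image.
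- Under EA, every map $\Gamma$ from $\Sigma^{\mathbb N}$ to its inhabited subsets has a fixed point $P\in\Gamma(P)$.

Let $S$ and $O$ be as in global separation. The set $\{d:W_d\in\Phi[X]\}$ is stable. By SSA and CC, there are $t_d\in\mathbb N_\infty$, for all $d\in\mathbb N$, such that
$$W_d=\Phi(y)\ \Rightarrow\ (t_d<\infty\iff y\in S).$$

Write each $W_e$ as an increasing union of finite sets $W_{e,n}$, and put $C_{e,n}=\bigcap_{k\in W_{e,n}}B_k$.

Choose $P_{e,n}\in\Sigma^{\mathbb N}$ such that, if $O\cap C_{e,n}$ is inhabited, then $P_{e,n}=\Phi(y)$ for some $y\in O\cap C_{e,n}$. To obtain such a set, take $u\in\mathbb N_\infty$ that is finite exactly when $O\cap C_{e,n}$ is inhabited. By CC, choose a point $y_l\in O\cap C_{e,n}$ whenever $u=l$. Then take $\{k:\exists l.\,u=l\wedge y_l\in B_k\}$.

For $t\in\mathbb N_\infty$, put
$$M(e,t)=\bigcup_{n\le t}W_{e,n}\ \cup\ \bigcup_{n=t}P_{e,n}.$$
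A fixed point of $P\mapsto\{M(e,t_d):W_d=P\}$ gives a number $d$ with $W_d=M(e,t_d)$. Choose such a $d(e)$ for each $e$, and define the open set
$$U=\bigcup\{C_{e,n}:t_{d(e)}=n\}.$$

Suppose that $t_{d(e)}=n$ and that $O\cap C_{e,n}$ is inhabited. Then $W_{d(e)}=W_{e,n}\cup\Phi(y)=\Phi(y)$ for some $y\in O\cap C_{e,n}$. Hence $y\in S$, a contradiction. So $U\cap O=\emptyset$.

Now let $x\in S$, and choose $e$ with $W_e=\Phi(x)$. If $t_{d(e)}=\infty$, then $W_{d(e)}=\Phi(x)$, which forces $t_{d(e)}<\infty$. By MP, therefore, $t_{d(e)}=n$ for some $n$. Then $x\in C_{e,n}\subseteq U$.

This proves global separation. It implies (5), and so (1)–(7) hold by Theorem A. ∎

### Part (b)

Let $K=\{n:\varphi_n(n)\text{ is defined}\}$. Inside $\mathrm{Eff}$, form the poset $\mathbb P$ with a least element $*$ and, above it, pairwise incomparable leaves $\ell\in\mathbb N\setminus K$. Let $\mathcal G$ be the topos of internal covariant diagrams on $\mathbb P$. Its logic is Kripke forcing over $\mathbb P$, carried out inside $\mathrm{Eff}$.

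The objects $\mathbb N$ and $\mathbb N^{\mathbb N}$ of $\mathcal G$ are constant diagrams. By induction on formulas, an $\mathcal L$-formula is forced at a node exactly when it holds in $\mathrm{Eff}$. Hence $\mathcal G$ satisfies CT and MP. It also satisfies ER, because $\mathrm{Eff}$ satisfies (1) by the classical KLST theorem.

For any diagram $Y$, an element of $Y^{\mathbb N}$ at a node $v$ is just a sequence in $Y_v$. If $v$ forces $\forall x\exists y.\,R(x,y)$, then $R_v$ is a total relation on $Y_v$. DC in $\mathrm{Eff}$ supplies the required sequence. So $\mathcal G$ satisfies DC.

Define subobjects $O,S,X$ of $\mathbb N$ in $\mathcal G$ by
$$O_v=K\ \text{ for all }v,\qquad S_*=\emptyset,\qquad S_\ell=\{\ell\},\qquad X=O\cup S.$$
The set $O$ is countable, hence overt. The union is disjoint, so $S$ is a decidable subset of $X$.

The set $X$ is stable. At a leaf this follows from MP. If the root forces $\neg\neg(n\in X)$, then $n\in K\cup\{\ell\}$ for every leaf $\ell$. Taking a leaf different from $n$ gives $n\in K$.

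Give $X$ the base $B_n=X\cap\{n\}$. This space is sober. Indeed, a homomorphism $p$ satisfies $p(B_n)$ for exactly one $n$. That $B_n$ cannot be empty, so $n\in X$ by stability. This $n$ is the unique point representing $p$.

Suppose that global separation were valid in $\mathcal G$. By CT, every open subset of $X$ has the form $X\cap\operatorname{dom}\varphi_e$. So there would be an $e$ for which the root forces
$$S\subseteq\operatorname{dom}\varphi_e\qquad\text{and}\qquad O\cap\operatorname{dom}\varphi_e=\emptyset.$$
The first condition, read at all the leaves, gives $\mathbb N\setminus K\subseteq\operatorname{dom}\varphi_e$. The second gives the reverse inclusion. Thus $e\in K\iff e\notin K$, a contradiction.

So global separation is not valid in $\mathcal G$. By part (a), neither is SSA. ∎

## References

1. A. Bauer, *Spreen spaces and the synthetic Kreisel–Lacombe–Shoenfield–Tseitin theorem*, arXiv:2307.07830 (2023).
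2. M. Beeson and A. Ščedrov, *Church's thesis, continuity, and set theory*, J. Symbolic Logic 49 (1984).
3. D. Bridges and F. Richman, *Varieties of Constructive Mathematics*, Cambridge University Press, 1987.
4. H. Diener, *A last generalisation*, talk abstract, Continuity, Computability, Constructivity (CCC), 2022.
5. H. Diener and M. Hendtlass, *Completeness: when enough is enough*, Documenta Math. 24 (2019).
6. R. Friedberg, *4-quantifier completeness: a Banach–Mazur functional not uniformly partial recursive*, Bull. Acad. Polon. Sci. 6 (1958).
7. J. M. E. Hyland, *The effective topos*, in The L. E. J. Brouwer Centenary Symposium, North-Holland, 1982.
8. H. Ishihara, *Continuity properties in constructive mathematics*, J. Symbolic Logic 57 (1992).
9. H. Ishihara, *Markov's principle, Church's thesis and Lindelöf's theorem*, Indag. Math. 4 (1993).
10. H. Ishihara and P. Schuster, *A continuity principle, a version of Baire's theorem and a boundedness principle*, J. Symbolic Logic 73 (2008).
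11. T. Kihara and K. M. Ng, *The subTuring degrees*, arXiv:2411.06043 (2024).
12. P. Lietz and T. Streicher, *Realizability models refuting Ishihara's boundedness principle*, Ann. Pure Appl. Logic 163 (2012).
13. Y. N. Moschovakis, *Recursive metric spaces*, Fund. Math. 55 (1964).
14. J. van Oosten, *Realizability: An Introduction to its Categorical Side*, Elsevier, 2008.
15. D. Spreen, *On effective topological spaces*, J. Symbolic Logic 63 (1998).
16. S. Mac Lane and I. Moerdijk, *Sheaves in Geometry and Logic*, Springer, 1992.
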